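# Strict copositivity and the Liouville property for Schrödinger systems: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly for which dimensions $N$ and exponents $p$ strict copositivity of the coupling matrix implies the Liouville theorem for nonlinear Schrödinger systems with arbitrarily many components. For all nonnegative solutions the range is $3\le p<p_S$. This proves the conjecture of Tavares, Terracini, Verzini and Weth on cubic systems in $\mathbb R^3$. For a class containing all positive solutions and all solutions of competitive systems, the range is $p<p_S$, $(N-3)p\le N-1$, endpoint included. In this range we also obtain the half-space theorem and a priori bounds. For every larger subcritical exponent, a priori bounds fail even in a ball.

## 1. Introduction

Let $\beta=(\beta_{ij})$ be a real symmetric $n\times n$ matrix. Throughout,
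$$p=2q+1>1,\qquad r=q+1,\qquad a=\frac2{p-1},$$
and $p_S=\frac{N+2}{N-2}$, with $p_S=\infty$ if $N\le2$. Writing $u^r=(u_1^r,\dots,u_n^r)$, we study
$$-\Delta u_i=u_i^q\,(\beta u^r)_i,\qquad u_i\ge0,\qquad i=1,\dots,n,\tag{1}$$
in domains of $\mathbb R^N$. Solutions are classical and nonnegative, and no growth condition is imposed. The matrix is *strictly copositive* if $c\cdot\beta c>0$ for all nonzero $c\in[0,\infty)^n$.

### Previous results

Tavares, Terracini, Verzini and Weth [TTVW] showed that if $p<p_S$, $\beta_{ii}\ge0$ and $\beta$ is not strictly copositive, then (1) has a nontrivial entire solution. For $p=3$ they proved the converse when $N\le2$, and conjectured it for $N=3$. For strictly copositive $\beta$, the best results known to me are the following.

* **Two components.** After the cubic case in [DWW], Quittner and Souplet [QS1] proved nonexistence for $p<p_S$ if $N\le4$, and for $p<\frac{N-1}{N-3}$ if $N\ge5$. Bian and Yang [BY] recently constructed entire solutions for $\frac{N-1}{N-3}<p<p_S$. They leave the endpoint open.
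* **Any number of components.** For $N\ge3$ the best range is $p<\frac N{N-2}$, due to Souplet [S2]; see the accounts in [BY, QS2]. It excludes the cubic system in $\mathbb R^3$.
* **Half-spaces.** Dancer and Weth [DW] developed a reduction to the whole space. For two components and general powers, [QS2] treats bounded solutions when $p<\frac N{N-2}$.

### New results

If $p<3$, a nonzero component can vanish on an open set, called a dead core (see [TVY]). Call a solution **admissible** if
$$(\beta u^r)_i\le0\ \text{ on }\{u_i=0\}\qquad\text{for every $i$ with }u_i\not\equiv0 .$$
Positive solutions are admissible. For strictly copositive $\beta$, *every* solution is admissible in each of these cases:

* $p\ge3$, by the strong maximum principle;
* $\beta_{ij}\le0$ for all $i\ne j$;
* $n=2$, by the previous case or the strong maximum principle.

Consider the condition
$$1<p<p_S,\qquad (N-3)p\le N-1.\tag{$*$}$$
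For $N\le4$ this is the whole subcritical range.

**Theorem 1.** *Assume $(*)$. Let $n\ge1$ and let $\beta$ be strictly copositive.*

*(a) System (1) has no nontrivial admissible solution in $\mathbb R^N$, and none in a half-space with zero boundary values.*

*(b) Every admissible solution in a domain $\Omega\ne\mathbb R^N$ satisfies $|u(x)|\le C(N,p,\beta)\operatorname{dist}(x,\partial\Omega)^{-a}$.*

*(c) If $\Omega$ is smooth and bounded and $\lambda_i\in\mathbb R$, then the admissible solutions of*
$$-\Delta u_i+\lambda_iu_i=u_i^q(\beta u^r)_i\quad\text{in }\Omega\tag{2}$$
*that vanish on $\partial\Omega$ are uniformly bounded.*

The existence of an entire solution does not by itself contradict a priori bounds in a given domain. The next theorem shows that the bounds do fail, for a fixed positive definite matrix.

**Theorem 2.** *Let $N\ge5$ and $\frac{N-1}{N-3}<p<p_S$. Let $\Omega$ be a ball, or any smooth bounded domain invariant under rotations of the $(x_1,x_2)$-plane. There are $\varepsilon_0,c>0$ such that, for every $b\in(1-\varepsilon_0,1)$ and every integer $k\ge4$, the problem*
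$$-\Delta u=u^p-bu^qv^r,\quad-\Delta v=v^p-bv^qu^r\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega\tag{3}$$
*has a nonnegative solution with $\|u\|_\infty=\|v\|_\infty\ge ck^a$.*

Admissibility cannot be dropped for any $p<3$.

**Theorem 3.** *For every $p\in(1,3)$ there is a strictly copositive $4\times4$ matrix for which (1) has a nontrivial periodic solution on $\mathbb R$, and hence a nontrivial bounded solution on every $\mathbb R^N$.*

In particular, Theorem 4.3 of the arXiv version of [TTVW], stated for nonnegative solutions, is false below the cubic exponent. Its proof begins by assuming that all components are positive.

**Corollary 4.** *Fix $N\ge1$ and $p>1$.*

*(i) System (1) has no nontrivial entire solution, for every $n$ and every strictly copositive $\beta$, if and only if $3\le p<p_S$.*

*(ii) The same statement for admissible solutions holds if and only if $(*)$ holds.*

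*(iii) For $p<p_S$, admissible Dirichlet solutions of (1) in a ball are a priori bounded, for every $n$ and every strictly copositive $\beta$, if and only if $(*)$ holds.*

This follows from Theorems 1–3, the entire solutions of [BY], and the classical positive solutions of $-\Delta u=u^p$ for $p\ge p_S$. The case $N=p=3$ of (i) is the conjecture of [TTVW].

There is also a parabolic consequence. Quittner [Q, Theorem 1] proved that a subcritical homogeneous gradient system with no nontrivial nonnegative stationary solution has no nontrivial nonnegative solution on $\mathbb R^N\times\mathbb R$. So (i) holds verbatim with $\partial_t-\Delta$ in place of $-\Delta$.

I do not decide which individual matrices have the Liouville property outside these ranges, or whether the solutions in Theorem 2 have dead cores.

## 2. A concave function of the components

The cubic copositivity condition of [TTVW] asks for a linear combination of the components that is a supersolution of the Lane–Emden equation. They show that strict copositivity does not imply this condition. We use a concave function instead.

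**Proposition 5.** *Let $\beta$ be strictly copositive and $p>1$. There is a continuous function $\Phi$ on $[0,\infty)^n$, homogeneous of degree one and positive away from $0$, with the following property. Every admissible solution of (2) with no identically zero component satisfies, in distributions,*
$$-\Delta\Phi(u)+\Lambda\Phi(u)\ge|u|^p,\qquad\Lambda=\max_i|\lambda_i|.\tag{4}$$

*Proof.* Let $\emptyset\ne S\subset\{1,\dots,n\}$, and let $c$ minimize $c\cdot\beta c$ among probability vectors supported in $S$. Then $(\beta c)_j\ge c\cdot\beta c>0$ for $j\in S$. Perturbing $c$, we get a probability vector $\mu^S$ with support exactly $S$ and $(\beta\mu^S)_j>0$ for $j\in S$.

Consider the power mean
$$W_S(y)=\Big(\sum_{i\in S}\mu^S_iy_i^{1-q}\Big)^{1/(1-q)},$$
interpreted as $\prod_{i\in S}y_i^{\mu_i^S}$ if $q=1$. Since $1-q<1$, it is concave. It is smooth on the open orthant and continuous on the closed one, and $\partial_iW_S=\mu_i^SW_S^qy_i^{-q}$. For a positive solution, concavity, Euler's identity and the symmetry of $\beta$ give
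$$-\Delta W_S(u)+\Lambda W_S(u)\ge g_S(u),\qquad g_S(y):=W_S(y)^q\,(\beta\mu^S)\cdot y^r.\tag{5}$$

*Case $q\ge1$.* All components are positive by the strong maximum principle. The function $g_S$ is continuous and homogeneous of degree $p$. It vanishes unless $S\subset\operatorname{supp}y$, and it is positive if $S=\operatorname{supp}y$.

Let $\Sigma_k$ be the compact set of nonnegative unit vectors with at most $k$ nonzero entries, and put $h_k=\sum_{|S|=k}g_S$. Then $h_k=0$ on $\Sigma_{k-1}$ and $h_k>0$ on $\Sigma_k\setminus\Sigma_{k-1}$.

Suppose that $G=\sum_{j<k}A_jh_j$ is positive on $\Sigma_{k-1}$. Then $h_k$ is bounded below by a positive constant on the compact set $\Sigma_k\cap\{G\le0\}$. Hence $G+A_kh_k>0$ on $\Sigma_k$ for large $A_k$. By induction and homogeneity there are $A_k>0$ with $\sum_SA_{|S|}g_S(y)\ge|y|^p$. Take $\Phi=\sum_SA_{|S|}W_S$.

*Case $q<1$.* Take $S=\{1,\dots,n\}$ and drop the index. Now $W(y)$ is comparable to $|y|$. With $y_i=u_i+\tau$ and $\tau>0$, concavity gives
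$$-\Delta W(y)+\Lambda W(y)\ge W(y)^q\sum_i\mu_i(u_i/y_i)^q(\beta u^r)_i .$$
As $\tau\to0$, the right side converges, pointwise and locally boundedly, to $W(u)^q\sum_{u_i>0}\mu_i(\beta u^r)_i$. By admissibility this is at least $W(u)^q(\beta\mu)\cdot u^r\ge c|u|^p$. Take $\Phi=W/c$. ∎

**Remark.** For $p=3$ and $S=\{1,\dots,n\}$, (5) says that a weighted geometric mean of a positive solution of (1) satisfies $-\Delta W\ge cW^3$. By the classical theorem of Gidas used in [TTVW], this is impossible in $\mathbb R^3$. This already proves the conjecture.

## 3. Bounded entire solutions

We work in a more general setting. Let $F\in C^{1,\alpha}_{\rm loc}([0,\infty)^n)$ be homogeneous of degree $p+1$. Let $\Phi$ be continuous and homogeneous of degree one. Assume that both are positive away from $0$. Let $\mathcal S(\Omega)$ be the set of nonnegative classical solutions of
$$-\Delta u=\nabla F(u)\quad\text{such that}\quad-\Delta\Phi(u)\ge|u|^p\ \text{ in }\mathcal D'(\Omega).$$
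This class is preserved by the rescalings $\ell^au(x_0+\ell x)$ and by locally uniform limits. For (1) we take $F(y)=y^r\cdot\beta y^r/(p+1)$, and $\Phi$ from Proposition 5.

**Proposition 6.** *Under $(*)$, every bounded $u\in\mathcal S(\mathbb R^N)$ is zero.*

We use the Pohozaev feedback scheme of [SZ, S1, QS1]. To reach the endpoint, we run it first on small balls, at a scale found by a counting argument.

*Proof.* Condition $(*)$ means that $N-2-2a<0$ and $a\ge N-3$. Note that $ap=a+2$. Write $E(A)=\int_A|u|^{p+1}$. In Steps 1–3 the constants do not depend on $u$.

Testing the inequality for $\Phi(u)$ with a high power of a cutoff and using Hölder's inequality gives
$$\int_{B_R}|u|^p\le CR^{N-2-a}.\tag{6}$$
This settles $N\le2$, so let $N\ge3$.

The tensor
$$T_{kl}=\partial_ku\cdot\partial_lu-\big(\tfrac12|\nabla u|^2-F(u)\big)\delta_{kl}$$
is divergence free, and
$$\operatorname{div}\Big(Tx+\tfrac{N-2}2\sum_iu_i\nabla u_i\Big)=\Big(N-\tfrac{(N-2)(p+1)}2\Big)F(u)\ge c|u|^{p+1}.$$
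Therefore
$$E(B_1)\le C\int_{\partial B_t}\big(|\nabla u|^2+|u|^{p+1}+1\big),\qquad1\le t\le2.\tag{7}$$

Fix $\delta\in(0,1]$ and put $\theta=2/(a+2)$. Call $B_\ell(x)$ *good* if $\int_{B_{4\ell}(x)}|u|^p\le\delta\ell^{N-2-a}$, and *bad* otherwise.

**Step 1. Every good ball satisfies**
$$E(B_\ell(x))\le C\delta^\theta E(B_{4\ell}(x))+C\ell^{N-2-2a}.\tag{8}$$

By scaling, take $x=0$ and $\ell=1$. Let $f=|u|^p1_{B_4}$ and $I_jf=|\cdot|^{j-N}*f$. Subtracting from $u$ the Newtonian potential of $\nabla F(u)1_{B_4}$ leaves a harmonic function bounded in $L^1(B_4)$. So on $\overline{B_2}$,
$$|u|\le C(I_2f+1),\qquad|\nabla u|\le C(I_1f+1).$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Apply the one-dimensional weak $(1,1)$ inequality to $t\mapsto\int_{\partial B_t}f$, and the strong $L^{(p+1)/p}$ inequality to $f$. We find $t\in[1,2]$ such that
$$\int_{||y|-t|<s}f\le C\delta s\quad\text{for all }s>0,\qquad\int_{\partial B_t}(\mathcal Mf)^{(p+1)/p}\le CE(B_4).$$

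Let $|x|=t$. Since $N-2-a\le1$, we have $\int_{B_s(x)}f\le C\delta s^{N-2-a}$ for $s\le12$. Also $f=0$ outside $B_6(x)$. Splitting into dyadic annuli, as in Hedberg [H], gives
$$I_jf(x)\le C\big(\sigma^j\mathcal Mf(x)+\delta\sigma^{j-2-a}\big)\qquad(j=1,2,\ \sigma>0).$$
The choice $\sigma^{a+2}=\delta/\mathcal Mf(x)$ yields
$$(I_1f)^2+(I_2f)^{p+1}\le C\delta^\theta(\mathcal Mf)^{(p+1)/p}\quad\text{on }\partial B_t.$$
Now (7) gives (8).

**Step 2. A good scale.** For $j\ge2$ put $\ell_j=2^{-j}$. Let $Z_j$ be the set of $t\in[1,2]$ for which some ball $B_{\ell_j}(x)$ with $|x|=t$ is bad.

Since $\Phi(u)$ is nonnegative and superharmonic, $\Phi(u)\ge cI_2(|u|^p)$. Thus $|u|\ge c\delta\ell_j^{-a}$ on each bad ball of radius $\ell_j$. If $|Z_j|\ge\frac12$, then $B_3$ contains at least $c/\ell_j$ disjoint such balls, so
$$\big|\{|u|\ge c\delta\ell_j^{-a}\}\cap B_3\big|\ge c\,\ell_j^{N-1}.$$
The levels $c\delta\ell_j^{-a}$ form a geometric sequence, and $ap\ge N-1$. Hence (6) gives
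$$C\ge\int_{B_3}|u|^p\ge c\delta^p\sum_{|Z_j|\ge1/2}\ell_j^{N-1-ap}\ge c\delta^p\,\#\{j:|Z_j|\ge\tfrac12\}.$$
So $|Z_j|<\frac12$ for some $j\le C\delta^{-p}$. Put $\ell=\ell_j$. This scale is bounded below in terms of $\delta$.

**Step 3. A good shell.** Write $A_s=\{x:||x|-t|<s\}$. By Fubini's theorem we can choose $t\in[1,2]\setminus Z_j$ with $E(A_{4\ell})\le32\ell E(B_3)$.

Cover $A_{\ell/2}$ by balls of radius $\ell$ centred on $\partial B_t$ whose fourfold enlargements have bounded overlap. All these balls are good, so (8) gives
$$E(A_{\ell/2})\le C\delta^\theta\ell E(B_3)+C_\delta.$$
Testing the system with $u$ times a cutoff gives
$$\int_{A_{\ell/4}}|\nabla u|^2\le C\int_{A_{\ell/2}}\big(|u|^{p+1}+\ell^{-2}|u|^2\big)\le CE(A_{\ell/2})+C_\delta .$$
Averaging (7) over the radii in $[1,2]$ within $\ell/4$ of $t$, we obtain
$$E(B_1)\le C\delta^\theta E(B_3)+C_\delta,$$
with $C$ independent of $\delta$.

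**Step 4. Iteration.** Fix $\delta$ with $C\delta^\theta\le3^{-N-1}$. By scaling,
$$E(B_R)\le3^{-N-1}E(B_{3R})+CR^{N-2-2a}\qquad(R>0).$$
Since $u$ is bounded, $E(B_R)=O(R^N)$. Iterating gives $E(B_R)\le CR^{N-2-2a}$, which tends to $0$ as $R\to\infty$. ∎

## 4. Proof of Theorem 1

Principal submatrices of $\beta$ are strictly copositive, so we may delete identically zero components. By Proposition 5, admissible solutions of (1) then belong to $\mathcal S$.

**Interior estimate.** We claim that
$$|u(x)|\le C\operatorname{dist}(x,\partial\Omega)^{-a}\qquad\text{for all }u\in\mathcal S(\Omega).\tag{9}$$
Otherwise the doubling lemma [PQS, Lemma 5.1], applied to $|u|^{1/a}$, gives after rescaling $u^{(j)}\in\mathcal S(B_j)$ with $|u^{(j)}(0)|=1$ and $|u^{(j)}|\le2^a$. By elliptic estimates a subsequence converges to a bounded nonzero element of $\mathcal S(\mathbb R^N)$. This contradicts Proposition 6. So (b) holds, and applying (9) on large balls proves the first half of (a).

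**Bounded solutions in a half-space.** We adapt the method of [DW], using $\Phi(u)$ in place of the individual components. Let $u\in\mathcal S(\mathbb R^N_+)$ be bounded, with zero boundary values. Then $u$ is $C^1$ up to the boundary, with bounded gradient. Put
$$g(x')=|\partial_Nu(x',0)|,\qquad e=|\nabla u|^2+|u|^{p+1}.$$

Fix $x=(x',t)$, and let $m$ be the mean of $|u|$ over $B_{t/4}(x)$. By (9), $m\le Ct^{-a}$ and $|\Delta u|\le Ct^{-2}|u|$ on $B_{t/2}(x)$. Interior estimates give
$$|u(x)|+t|\nabla u(x)|\le Cm.$$
The mean value inequality for the superharmonic function $\Phi(u)$ gives $\Phi(u)\ge cm$ on $B_{t/8}(x)$. Comparison with a harmonic function in $B_t(x)\setminus B_{t/8}(x)$ then gives $g(x')\ge cm/t$. Using (9) once more, we conclude that
$$e(x',t)\le C\min\{g(x')^2,\ t^{-2a-2}\}.\tag{10}$$

On the boundary, $T_{NN}=g^2/2$. Test $\sum_l\partial_lT_{Nl}=0$ with $\chi(|x'|/R)\,\chi(t/(\varepsilon R))$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Use the first bound in (10) for the tangential terms and the second for the normal term. With $G(R)=\int_{|x'|<R}g^2$, this gives
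$$G(R)\le C\varepsilon G(2R)+C_\varepsilon R^{N-3-2a}.$$
(If $N=1$, then $G=g^2$ and there is no tangential term.) Since $G(R)=O(R^{N-1})$, iteration with small $\varepsilon$ gives $G(R)\le CR^{N-3-2a}\to0$. Thus $g=0$, and $u=0$ by (10).

**Conclusion.** Given an arbitrary nontrivial half-space solution, apply the doubling lemma in the closed half-space and rescale. Given an unbounded sequence in (c), rescale at maximum points of $|u|$, as in [GS]. The linear terms in (2) and (4) then disappear in the limit.

In both cases, interior and boundary estimates produce a bounded nonzero element of $\mathcal S$, either on $\mathbb R^N$ or on a half-space with zero boundary values. Both have been excluded. ∎

## 5. Proof of Theorem 2

We use a rotation that exchanges the two components, as in Wei and Weth [WW]; Bian and Yang [BY] use a translation in the same way. The difficulty is to avoid the solutions with $u=v$, uniformly in the order of the rotation. We do so by penalizing a scale-invariant norm.

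### Setting

By scaling, assume $\Omega\subset B_1$. Let $(\rho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, and let $\bar h$ denote the average of $h$ in $\theta$. Put
$$d=N-1,\qquad\gamma=d/a,\qquad E_k=k^{2a+2-d},\qquad\|h\|_t=\Big(\int_\Omega|h|^t\rho^{-1}dx\Big)^{1/t}.$$
With $2^*=\frac{2N}{N-2}$, the hypotheses give
$$p<\gamma<\tfrac12(2+2^*)\le\tfrac83,\qquad p<\tfrac73 .$$
Since $\Delta\rho=1/\rho$, we have $\|h\|_\gamma^\gamma\le\gamma\int|h|^{\gamma-1}|\nabla h|$. So $\|\cdot\|_\gamma$ is continuous on $H^1_0(\Omega)$.

If $h$ is $2\pi/k$-periodic in $\theta$, Wirtinger's inequality gives
$$\int(h-\bar h)^2\rho^{-2}\le k^{-2}\int|\nabla h|^2.\tag{11}$$

Let $M\ge1$ and $0<\varepsilon=1-b\le M^{-3}$. **All constants below are independent of $k$, $M$ and $\varepsilon$.**

### Step 1. A penalized problem

Let $H_k$ consist of the pairs $U=(u,v)\in H^1_0(\Omega)^2$ whose components are exchanged by the rotation through $\pi/k$. Put $m(U)=(\|u\|_\gamma^\gamma+\|v\|_\gamma^\gamma)^{1/\gamma}$. Maximize
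$$J(U)=\int\Big[(|u|^r-|v|^r)^2+2\varepsilon|uv|^r\Big]$$
over the $U\in H_k$ with
$$E_k^{-1}\int|\nabla U|^2+\big(m(U)/M-1\big)_+^2\le1 .$$
This set is bounded, closed and convex, and $J$ is weakly continuous on it. So there is a maximizer, which we may take nonnegative.

For a competitor, place $2k$ disjoint bumps of radius $c/k$ and height $c'k^a$ along a fixed circle in $\Omega$, assigned alternately to $u$ and $v$. For small $c'$ this pair has $m\le1$ and $\int|\nabla U|^2\le E_k$. It shows that $\max J\ge cE_k$.

By Lagrange's rule and symmetric criticality, the maximizer solves
$$-\Delta u+\nu\rho^{-1}u^{\gamma-1}=\kappa f_1,\qquad-\Delta v+\nu\rho^{-1}v^{\gamma-1}=\kappa f_2\tag{12}$$
weakly, where $\kappa>0$ and
$$f_1=u^q(u^r-bv^r),\qquad f_2=v^q(v^r-bu^r),\qquad\nu=E_k(m/M-1)_+M^{-1}m^{1-\gamma}.$$
Since $m\le2M$, testing with $U$ gives $\kappa J(U)\le3E_k$.

Put $s=u+v$, $w=u-v$ and $f=f_1+f_2$. The integrand of $J$ is at least $c(s^{p-1}w^2+\varepsilon s^{p+1})$. Hence
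$$\kappa\le C,\qquad\kappa\int(s^{p-1}w^2+\varepsilon s^{p+1})\le CE_k,\qquad m\le\|s\|_\gamma\le4M.\tag{13}$$
We also have
$$f=(u^q-v^q)(u^r-v^r)+\varepsilon(uv)^qs,\qquad f_1-f_2=(u^q+v^q)(u^r-v^r)-\varepsilon(uv)^qw,$$
and therefore
$$0\le f\le C(s^{p-2}w^2+\varepsilon s^p),\qquad|f_1-f_2|\le Cs^{p-1}|w|.\tag{14}$$
Our aim is to prove
$$\|s\|_\gamma\le CM^{1/2}.\tag{15}$$

### Step 2. The angular average

Since $-\Delta s\le Cf$, we have $\bar s\le C|\cdot|^{2-N}*\bar f$. Let $D$ be the distance in $\mathbb R^d$ between $(\rho,x_3,\dots,x_N)$ and $(\sigma,y_3,\dots,y_N)$. Then
$$\int_{-\pi}^{\pi}\frac{\sigma\,d\theta}{(D^2+4\rho\sigma\sin^2(\theta/2))^{(N-2)/2}}\le CD^{2-d}.$$
This is immediate if $\sigma\le2D$. Otherwise $\rho\ge\sigma/2$, and we substitute $\xi=\sigma\theta/D$.

On functions independent of $\theta$, the measure $\rho^{-1}dx$ is a multiple of Lebesgue measure on a half-space of $\mathbb R^d$. Also $\gamma/p>1$ and $p/\gamma-1/\gamma=2/d$. The Hardy–Littlewood–Sobolev inequality in $\mathbb R^d$ and Jensen's inequality give
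$$\|\bar s\|_\gamma\le C\|f\|_{\gamma/p}.\tag{16}$$

### Step 3. Proof of (15) when $\gamma\ge2$

Let $h=w$ or $h=s-\bar s$. In both cases $\bar h=0$, so (11) gives $\int h^2\rho^{-2}\le Ck^{2a-d}$.

Take a cutoff $\chi(\theta)$ equal to $1$ on an interval of length $2\pi/k$, supported in three such intervals, with $|\chi'|\le Ck$. By (11) and periodicity, $\int|\nabla(\chi h)|^2\le CE_k/k$. Sobolev's inequality then gives
$$\int|h|^{2^*}\le Ck(E_k/k)^{2^*/2}=Ck^{2^*a-d}.$$
Write $\gamma=2\vartheta+2^*(1-\vartheta)$, where $\frac12<\vartheta\le1$. Since $\rho\le1$,
$$\|h\|_\gamma^\gamma\le\Big(\int h^2\rho^{-2}\Big)^\vartheta\Big(\int|h|^{2^*}\Big)^{1-\vartheta}\le Ck^{a\gamma-d}=C.$$

Since $|w|\le s$ and $p<5/2$, (14) gives $f\le C(s^{1/2}|w|^{p-1/2}+\varepsilon s^p)$. Thus
$$\|f\|_{\gamma/p}\le C(M^{1/2}+\varepsilon M^p)\le CM^{1/2}.$$
Together with (16) and the bound on $s-\bar s$, this proves (15).

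### Step 4. Proof of (15) when $\gamma<2$

Put $I=\kappa\int s^{p-1}|w|^\gamma$. Test the difference of the equations (12) with $w(w^2+\tau)^{(\gamma-2)/2}$ and let $\tau\to0$. The term containing $\nu$ is nonnegative, and $|w|^{\gamma/2}\operatorname{sgn}w$ has zero angular mean. So (11) and (14) give
$$k^2\int|w|^\gamma\rho^{-2}\le C_1I.\tag{17}$$

By (17), the set where $\kappa s^{p-1}\le k^2/(2C_1)$ contributes at most $I/2$ to $I$. On its complement $A$ we have $s\ge ck^a$. Since $p-1<\gamma$, it follows that $\int_As^{p-1}\le Ck^{2-d}M^\gamma$. By Hölder's inequality and (13),
$$I\le2\Big(\kappa\int s^{p-1}w^2\Big)^{\gamma/2}\Big(\kappa\int_As^{p-1}\Big)^{1-\gamma/2}\le Ck^2M^{\gamma(1-\gamma/2)}.$$
Hence $\|w\|_\gamma\le CM^{1-\gamma/2}$.

Here $p<\gamma<2$, so $f\le C(|w|^p+\varepsilon s^p)$ and $p(1-\gamma/2)\le p(1-p/2)\le\frac12$. Thus (16) gives $\|\bar s\|_\gamma\le CM^{1/2}$.

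Next test the sum of the equations with $s^{\gamma-1}$, regularized in the same way. We use
$$s^{p+\gamma-3}w^2\le s^{p-1}|w|^\gamma,\qquad s^{p-1+\gamma}\le k^2s^\gamma+k^{a(\gamma-2)}s^{p+1}.$$
For $h=s^{\gamma/2}$, (13) and (14) give
$$\int|\nabla h|^2\le C\big(I+\varepsilon k^2M^\gamma+k^{a(\gamma-2)}E_k\big)\le Ck^2M^{\gamma/2}.$$
By Jensen's inequality, $\bar h\le\bar s^{\gamma/2}$. So (11) yields
$$\|s\|_\gamma^\gamma=\|\bar h\|_2^2+\|h-\bar h\|_2^2\le\|\bar s\|_\gamma^\gamma+CM^{\gamma/2},$$
which proves (15).

### Step 5. Conclusion

Fix $M$ so large that (15) forces $m<M$. Then $\nu=0$. Multiply $U$ by $\kappa^{1/(p-1)}$, keeping the same notation. We obtain a nonzero solution of (3), classical by subcritical regularity, with $\|s\|_\gamma\le CM^{1/2}$.

Suppose that $w\equiv0$. Then $z=\varepsilon^{1/(p-1)}u$ is a positive Dirichlet solution of $-\Delta z=z^p$. Such solutions are bounded in $C^1(\overline\Omega)$ by [GS], and they satisfy $\|z\|_\infty^{p-1}\ge\lambda_1(\Omega)$. So $\|z\|_\gamma\ge c$. For $\varepsilon$ below a threshold independent of $k$, this contradicts $\|z\|_\gamma\le C\varepsilon^{1/(p-1)}M^{1/2}$.

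Thus $w\not\equiv0$. By (11) and (14),
$$k^2\int w^2\le\int|\nabla w|^2\le C\|s\|_\infty^{p-1}\int w^2 .$$
Therefore $\|s\|_\infty\ge ck^a$. ∎

## 6. Proof of Theorem 3

Let $0<q<1$. For $\varepsilon>0$, the quadratic form
$$Q(c)=(c_3+c_2-2c_1)^2+(c_4-c_2+c_1)^2+\varepsilon c_1^2$$
is strictly copositive. Indeed, $Q(c)=0$ with $c\ge0$ forces $c_1=0$, then $c_2=c_3=0$, then $c_4=0$.

Call the four components $g,u,z_1,z_2$, and put
$$X_1=2g^r-u^r,\qquad X_2=u^r-g^r,\qquad y_i=z_i^r-X_i.$$
We will solve
$$\delta^{-1}g''=-g^q(y_2-2y_1+\varepsilon g^r),\qquad u''=-u^q(y_1-y_2),\tag{18}$$
$$D_iz_i''=-z_i^qy_i\qquad(i=1,2)\tag{19}$$
for suitable positive $\delta,\varepsilon,D_1,D_2$.

This is system (1) for the matrix of $Q$, with positive coefficients $d_i$ in front of the second derivatives. Multiplying the $i$-th component by $\sqrt{d_i}$ removes these coefficients and replaces $\beta_{ij}$ by $(d_id_j)^{-r/2}\beta_{ij}$. This preserves strict copositivity.

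The idea is that for small $D_i$ we can arrange $z_i^r\approx(X_i)_+$, and hence $y_i\approx(X_i)_-:=\max(-X_i,0)$. Then $u$ bounces between two walls.

### The fast components

**Lemma 7.** *Given $K\ge1$ and $0<\delta\le\frac14$, there are $\tau\in(0,\delta]$ and $D_+,C>0$ with the following property. Let $X\in C^2[t_0,t_1]$ be nondecreasing, with*
$$t_1-t_0\le K,\qquad\|X\|_{C^2}\le K,\qquad X(t_0)=\tau,\qquad X(t_1)\ge1 .$$
*If $0<D\le D_+$ and $0<\eta^r\le\tau/2$, then the solution of*
$$Dz''=-z^q(z^r-X),\qquad z(t_0)=\eta,\quad z'(t_0)=0$$
*exists and is positive on $[t_0,t_1]$. The function $\zeta=z^r-X+\mathrm i\sqrt{rD}\,z'$ satisfies $\tau/4\le|\zeta|\le\delta$. Its net clockwise turning angle $\psi$ satisfies*
$$C^{-1}D^{-1/2}-C\le\psi\le CD^{-1/2}+C.$$

*Proof.* Put $y=z^r-X$ and $H=|\zeta|^2$. Then $H'=-2yX'$. So the function
$$H-X^2=z^{2r}-2Xz^r+rDz'^2$$
has derivative $-2z^rX'\le0$, and it is negative at $t_0$. Hence $z$ stays away from zero, and
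$$H\le X^2,\qquad z^r\le2K,\qquad Dz'^2\le2Kz^r.$$
In particular the solution exists on the whole interval.

Let $\omega=Dz'z^{-q}$. Since $q<1$, we have $|\omega|\le C\sqrt D\,z^{(1-q)/2}\le C\sqrt D$. Also $\omega'=-y-qDz'^2z^{-r}$. So $\widetilde H=H-2X'\omega$ satisfies
$$\widetilde H'=2qX'Dz'^2z^{-r}-2X''\omega .$$
From $H\le X^2$ we get $X(H+y^2)\ge2H|y|$, and therefore
$$rDz'^2z^{-r}=\frac{H-y^2}{X+y}\le\frac{2H}X.$$
With $\sigma=4q/r<2$, it follows that
$$-C\sqrt D\le\widetilde H'\le\sigma\frac{X'}X\widetilde H+C_\tau\sqrt D.$$
Since $\widetilde H(t_0)\in[\tau^2/4,\tau^2]$, Gronwall's inequality gives
$$\tau^2/4-C_\tau\sqrt D\le H\le K^\sigma\tau^{2-\sigma}+C_\tau\sqrt D.$$
Choosing first $\tau$ and then $D_+$ small gives the bounds on $|\zeta|$.

Finally, $\zeta'=-\mathrm i\sqrt{r/D}\,z^q\zeta-X'$. So the clockwise angular velocity is $\sqrt{r/D}\,z^q+O(K/\tau)$. We have $z^r\ge\frac14$ wherever $X\ge\frac12$, and this holds on an interval of length at least $1/(2K)$. The bounds on $\psi$ follow. ∎

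Since $\zeta(t_0)$ is real, $\psi\in\pi\mathbb Z$ implies $z'(t_1)=0$.

### The limiting orbit

Let $U$ solve
$$U''=-U^q(P_1-P_2),\qquad P_1=(U^r-2)_+,\quad P_2=(1-U^r)_+,$$
with $U(0)^r=9/4$ and $U'(0)=0$. The quantity $rU'^2+P_1^2+P_2^2$ is conserved. So there is $T_0>0$ with
$$U'<0\ \text{ on }(0,T_0),\qquad U'(T_0)=0,\qquad U(T_0)^r=3/4,\qquad U''(0)<0<U''(T_0).$$
Fix $T_1>T_0$ such that $U''>0$ on $[T_0,T_1]$.

Integrating the equation over $[0,T_0]$ gives $\int U^qP_1=\int U^qP_2$. Hence $\int P_2\le3^{q/r}\int P_1<2\int P_1$, and
$$\varepsilon_*:=T_0^{-1}\int_0^{T_0}(2P_1-P_2)>0 .$$

### The slow components

Take $e_1,e_2\in C[0,T_1]$ with $\|e_i\|_\infty\le\delta$, and $\varepsilon\in[\varepsilon_*/2,2\varepsilon_*]$. Solve (18) with $y_i$ replaced by $Y_i=(X_i)_-+e_i$, and with initial data
$$g(0)=1,\qquad u(0)=U(0),\qquad g'(0)=u'(0)=0.$$
This system is locally Lipschitz for $g,u>0$. As $\delta\to0$, we have $(g,u)\to(1,U)$ in $C^2[0,T_1]$, uniformly in $(e_1,e_2,\varepsilon)$.

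For small $\delta$, the function $u'$ therefore has exactly one zero $T$ in $(0,T_1]$. This zero is simple and close to $T_0$. Define
$$\hat\varepsilon=\frac{\int_0^Tg^q(2Y_1-Y_2)}{\int_0^Tg^p},\qquad\hat g(t)=g(t)-\frac{g'(T)\,t^2}{2T},$$
and define $\hat X_i$ like $X_i$, with $\hat g$ in place of $g$.

The functions $\hat X_1,\hat X_2$ are $C^2$-close to $2-U^r$ and $U^r-1$, and their derivatives vanish at $0$ and $T$. Since $U''\ne0$ at $0$ and $T_0$, we can fix $\delta$ so small that, for all the data above:

* $\hat\varepsilon\in[\varepsilon_*/2,2\varepsilon_*]$;
* $\hat X_1(t)$ and $\hat X_2(T-t)$ increase strictly on $[0,T]$ from a negative value to a value above $1$.

Let $K$ bound $T_1$ and all the norms $\|\hat X_i\|_{C^2}$. Take $\tau,D_+,C$ from Lemma 7. Choose an integer $j$, and then $D_-\in(0,D_+)$, such that
$$CD_+^{-1/2}+C<j\pi<C^{-1}D_-^{-1/2}-C.\tag{20}$$

### A fixed point

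Fix $\eta>0$ with $\eta^r\le\tau/2$, and let $D_1,D_2\in[D_-,D_+]$. On $[0,T]$, set $z_1=\eta$ until $\hat X_1$ reaches $\tau$. From then on let $z_1$ be the solution in Lemma 7 with $X=\hat X_1$ and $D=D_1$. Define $z_2$ in the same way from $\hat X_2$ and $D_2$, running backwards from $T$. Let $\psi_1,\psi_2$ be the turning angles.

Put $\hat e_i=z_i^r-(\hat X_i)_+$, extended as a constant on $[T,T_1]$. Then $\|\hat e_i\|_\infty\le\delta$ by Lemma 7. The functions $\hat e_i$ are uniformly Lipschitz because $D_i\ge D_-$. Let $\hat D_i$ be the point of $[D_-,D_+]$ nearest to $D_i+\psi_i-j\pi$.

The map
$$(e_1,e_2,\varepsilon,D_1,D_2)\mapsto(\hat e_1,\hat e_2,\hat\varepsilon,\hat D_1,\hat D_2)$$
sends a closed bounded convex set into a compact subset of itself. It is continuous, because $T$ is a simple zero, the $\hat X_i$ are strictly monotone, $z_i>0$ and $\zeta\ne0$. By Schauder's theorem it has a fixed point. At this fixed point:

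* $\hat\varepsilon=\varepsilon$ gives $g'(T)=0$, so $\hat X_i=X_i$.
* $\hat e_i=e_i$ gives $Y_i=z_i^r-X_i$, so (18) holds.
* By (20), $D_i\ne D_\pm$. Hence $\psi_i=j\pi$, and $z_1'(T)=z_2'(0)=0$.

All four components are therefore $C^1$, with zero derivative at $0$ and $T$. Equation (19) holds except on the intervals where we set $z_i=\eta$, and there the error is $O(\eta^q)$.

Extend the components by even reflection to $2T$-periodic functions, and let $\eta\to0$. The parameters $T,\varepsilon,D_1,D_2$ stay in compact subsets of $(0,\infty)$, and the components are bounded in $W^{2,\infty}(\mathbb R)$. A subsequence converges in $C^1_{\rm loc}$ to a nonnegative periodic solution of (18)–(19). The limit is classical because the right-hand sides are continuous. It is nontrivial because $g(0)=1$. ∎
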